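\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Li}{\mathrm{L}^{\infty}}
\newcommand{\Lo}{\mathrm{L}^{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\wkto}{\overset{*}{\rightharpoonup}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator*{\esssup}{ess\,sup}

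\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Approximation of Space-Time Trajectories]{Sharp Polyhedral and Lipschitz Approximation of Space-Time Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonicatto, Rindler and Turnbull approximated space-time trajectories of currents either by polyhedral trajectories that jump, keeping the supremum of the slice masses, or by Lipschitz trajectories, giving up that supremum. We show that every normal or integral Lipschitz trajectory is a space-time strict limit of polyhedral Lipschitz trajectories along which both this supremum and the Lipschitz constant converge. In the integral case the approximants are integral and their space-time masses converge as well. For trajectories with jumps we determine the best uniform bound on the slices that Lipschitz approximants can achieve. With integer coefficients it is a min-max width of the jump surfaces.
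\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Federer and Fleming \cite{FF}, normal and integral currents can be approximated by polyhedral chains with almost no increase of mass. For currents that move in time there is a space-time theory, introduced by Rindler \cite{R} to describe dislocations and developed in \cite{BDR,BRT1}. There one needs approximations that also respect bounds holding at every instant. Bonicatto, Rindler and Turnbull \cite{BRT2} recently obtained such approximations, which move by jumps. Here we determine which uniform bounds can be kept by approximants that move continuously.

We use the notation of \cite{BRT2} and fix integers $0\le k\le d-1$. Let $\tb(t,x):=t$ and $\pb(t,x):=x$ on $\R\times\R^d$. A \textbf{trajectory} is a normal $(1+k)$-current $S$ in $[0,1]\times\R^d$ whose boundary has the form
\[
 \partial S=\delta_1\times\partial^+S-\delta_0\times\partial^-S .
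\]
Its projected slices $S(t):=\pb_*(S|_t)$ are $k$-cycles. Put
\[
 \Var(S;I):=\int_{I\times\R^d}\|\pb\vec S\|\dd\|S\|,\qquad
 \|S\|_{\Li}:=\esssup_t\M(S(t)),
\]
and $\Var(S):=\Var(S;\R)$. Let $\Lip(S)$ be the supremum of $\Var(S;I)/|I|$ over all bounded intervals $I\subset\R$ of positive length. The trajectory is \textbf{Lipschitz} if $\|S\|_{\Li}$ and $\Lip(S)$ are finite.

Let $K\subset\R^d$ be compact, let $\supp S\subset[0,1]\times\Int K$, and let $\eps>0$. Space-time strict approximation asks for a trajectory $P$ in $[0,1]\times K$ with
\begin{equation}\label{basic}
\begin{aligned}
 \F_{[0,1]\times K}(P-S)&\le\eps, & \M(\partial^\pm P)&\le\M(\partial^\pm S)+\eps,\\
 \Var(P)&\le\Var(S)+\eps,\quad & \int\M(P(t))\dd t&\le\int\M(S(t))\dd t+\eps,
\end{aligned}
\end{equation}
where $\F$ is the flat norm. By \cite[Theorem 1.2]{BRT2}, one can take $P$ polyhedral with $\|P\|_{\Li}\le\|S\|_{\Li}+\eps$. These approximants are piecewise constant in time, even when $S$ is smooth. They are therefore not Lipschitz, and their masses do not in general converge to $\M(S)$. By \cite[Theorem 1.4]{BRT2}, one can instead take $P$ Lipschitz, but then no control of $\|P\|_{\Li}$ is obtained. Our first result shows that nothing has to be given up when $S$ is Lipschitz.

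\begin{theorem}\label{tm:A}
Let $S$ be a Lipschitz trajectory supported in $[0,1]\times\Int K$, with $K$ compact. For every $\eps>0$, some polyhedral Lipschitz trajectory $P$ in $[0,1]\times K$ satisfies \eqref{basic} and
\[
 \|P\|_{\Li}\le\|S\|_{\Li}+\eps,\qquad \Lip(P)\le\Lip(S)+\eps .
\]
If $S$ is integral, then $P$ may be chosen integral and with $\M(P)\le\M(S)+\eps$.
\end{theorem}

Both uniform quantities are lower semicontinuous, so these bounds are optimal. The full statement, Theorem \ref{tm:Lip}, allows anisotropic integrands and time-dependent bounds. It also gives $\Lo$-convergence of the densities of $\Var(P;\cdot)$.

Now let $S$ be any trajectory with $\|S\|_{\Li}<\infty$. At each time $t\in[0,1]$ it has one-sided limits $S(t\pm)$, with the convention $S(0-)=\partial^-S$ and $S(1+)=\partial^+S$. They are joined by the \textbf{jump} $J_t:=\pb_*(S\res\{t\}\times\R^d)$. A Lipschitz approximant has to traverse each jump gradually. With real coefficients this turns out to cost nothing, and the relevant quantity is
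\[
 \Hb^{\R}(S):=\max\bigl\{\|S\|_{\Li},\M(\partial^-S),\M(\partial^+S)\bigr\}.
\]
With integer coefficients there is an obstruction. A \textbf{sweep-out} of an integral $(1+k)$-current $R$ is a family $(R_s)_{s\in[0,1]}$ of integral currents, continuous in mass, with
\begin{equation}\label{sweep}
 R_0=0,\qquad R_1=R,\qquad \M(R_{s'})=\M(R_s)+\M(R_{s'}-R_s)\quad\text{for }s\le s'.
\end{equation}
For an integral $k$-cycle $T$ and an integral trajectory $S$ we define
\[
 \mathbf w(T,R):=\inf_{(R_s)}\ \sup_{s}\ \M(T+\partial R_s),\qquad
 \Hb^{\Z}(S):=\sup_{t\in[0,1]}\mathbf w(S(t-),J_t).
\]
Then $\Hb^{\Z}(S)\ge\Hb^{\R}(S)$, and both equal $\|S\|_{\Li}$ if $S$ has no jumps. The next result is a special case of Theorem \ref{tm:Jump}.

\begin{theorem}\label{tm:B}
Let $S$ be a trajectory supported in $[0,1]\times\Int K$, with $K$ compact and $\|S\|_{\Li}<\infty$, and let $\eps>0$.
\begin{enumerate}
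\item Some polyhedral Lipschitz trajectory $P$ in $[0,1]\times K$ satisfies \eqref{basic} and $\|P\|_{\Li}\le\Hb^{\R}(S)+\eps$.
\item If $S$ is integral and $\Hb^{\Z}(S)<\infty$, some integral polyhedral Lipschitz trajectory $P$ in $[0,1]\times K$ satisfies \eqref{basic}, $\M(P)\le\M(S)+\eps$ and $\|P\|_{\Li}\le\Hb^{\Z}(S)+\eps$.
\item In (1) and (2), polyhedrality may be exchanged for the condition $\partial P=\partial S$.
\item If $V_n\wkto S$ are Lipschitz trajectories in $[0,1]\times K$ with $\Var(V_n)\to\Var(S)$, then $\liminf_n\|V_n\|_{\Li}\ge\Hb^{\R}(S)$. If $S$ and the $V_n$ are integral, then $\liminf_n\|V_n\|_{\Li}\ge\Hb^{\Z}(S)$.
\end{enumerate}
\end{theorem}

This supplies the missing $\Li$-estimate in \cite[Theorem 1.4]{BRT2} in its optimal form. In Section \ref{s:Ex} we show that $\Hb^{\Z}(S)$ is always finite when $k\in\{0,d-1\}$. For every other $k$, including dislocation lines in $\R^3$, it can be infinite.

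The main difficulty lies in the integral case of Theorem \ref{tm:A}. An integral Lipschitz trajectory may be tangent to the hyperplanes $\{\tb=\mathrm{const}\}$ on a set of positive mass, as in the ``Flat Mountain'' of Bonicatto, Del Nin and Rindler \cite{BDR}. Flattening such pieces concentrates the variation in time. We prevent this by tilting the pieces and delaying them by independent random times. The times at which the slices are too large then carry little variation, and there we replace the trajectory by an interpolation.

The interpolation must almost preserve the bound on the slices, and its variation must be \emph{linear} in the mass of a given filling. The connectivity theorems \cite[Theorem 5.1]{R} and \cite[Theorem 1.1]{BRT1} lose a constant factor in the slices. Our construction in Section \ref{s:Int} follows the scheme of Pitts \cite[Chapter 3]{P}: one modifies a cycle cell by cell in a favourable order and uses cones where mass concentrates. See also Marques and Neves \cite{MN}, Zhou \cite{Z}, and Guth and Liokumovich \cite{GL}. We add a choice of scale that makes the cost linear.

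Theorems \ref{tm:A} and \ref{tm:B} are proved in Sections \ref{s:Lip} and \ref{s:Jump} respectively.

\section{Preliminaries}\label{s:Pre}

Our reference for currents is \cite{F}. For a compact set $K$, the flat norm $\F_K(T)$ is the infimum of $\M(T-\partial X)+\M(X)$ over normal currents $X$ in $K$. The homogeneous flat norm $\F^\circ_K(T)$ is the infimum of $\M(X)$ over those $X$ with $\partial X=T$. The integral flat norms use only integral $X$. A current $T$ is \textbf{simple} if $\vec T$ is simple $\|T\|$-almost everywhere. Strict convergence means weak* convergence together with convergence of the masses. We shall also use trajectories on compact intervals other than $[0,1]$, and we say that $\cur{a,b}\times T$ \textbf{rests} at the cycle $T$.

\subsection{Integrands and Time Marginals}
We fix a compact $K\subset\R^d$ and continuous functions
\[
 \psi:\R^d\times\ext_k\R^d\to[0,\infty),\qquad \phi:\R^d\times\ext_{1+k}\R^d\to[0,\infty)
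\]
that are norms in the second variable. We assume them \textbf{flat}: $\psi(x,\xi)$ is the infimum of $\sum_i\psi(x,\xi_i)$ over all finite decompositions $\xi=\sum_i\xi_i$ into simple multivectors, and likewise for $\phi$. The mass norms are flat. Flatness is necessary for polyhedral approximation of normal currents and is no restriction for integral ones \cite[Sections 3.1 and 3.2]{BRT2}. Fix $c\ge1$ such that, over $K$, both integrands lie between $c^{-1}$ and $c$ times the mass norm. Write $\M_\psi(T):=\int\psi(x,\vec T)\dd\|T\|$, define $\M_\phi$ likewise, and put
\[
 \|S\|_\psi:=\esssup_t\M_\psi(S(t)).
\]

For $\xi\in\ext_{1+k}\R^{1+d}$ set
\[
 G_0(x,\xi):=\|\xi\|,\qquad G_\phi(x,\xi):=\phi(x,\pb\xi),\qquad G_\psi(x,\xi):=\psi(x,\pb(\xi\res\mathrm dt)).
\]
The \textbf{time marginals} of a normal $(1+k)$-current $S$ in $\R\times K$ are the measures
\[
 \nu^S_\iota(I):=\int_{I\times\R^d}G_\iota(x,\vec S)\dd\|S\|,\qquad\iota\in\{0,\phi,\psi\}.
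\]
Thus $\nu_0^S=\tb_\#\|S\|$, the measure $\nu^S_\phi$ is the $\phi$-variation, and $\nu^S_\psi=\M_\psi(S(\cdot))\Leb^1$ by \cite[Lemmas 2.11 and 2.12]{BRT2}. We use three standard facts, where $\|\cdot\|_{\TV}$ denotes the total variation norm.

\begin{enumerate}
\item[(N1)] The marginals are subadditive in $S$, and $c^{-1}\nu_\iota^S\le\nu_0^S\le c(\nu_\phi^S+\nu_\psi^S)$. Hence $\|\nu^S_\iota-\nu^{S'}_\iota\|_{\TV}\le c\M(S-S')$, and a trajectory is Lipschitz if and only if $\nu_0^S$ has a bounded density.
\item[(N2)] Let $S_n\wkto S$ with bounded masses and supports. Reshetnyak's lower semicontinuity theorem \cite[Theorem 2.38]{AFP} gives $\nu_\iota^S(U)\le\liminf_n\nu_\iota^{S_n}(U)$ for open $U\subset\R$. Consequently, $\limsup_n\nu_\iota^{S_n}(\R)\le\nu^S_\iota(\R)$ implies $\nu_\iota^{S_n}\wkto\nu_\iota^S$, and $(\nu_\iota^{S_n}-\nu_\iota^S)^+(\R)\to0$ implies $\|\nu_\iota^{S_n}-\nu_\iota^S\|_{\TV}\to0$.
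\item[(N3)] If $K$ is the closure of a smooth bounded open set, weak* convergence in $[0,1]\times K$ with bounded masses and boundary masses implies flat convergence. For integral currents this holds in the integral flat norm \cite[4.2.17]{F}. When $\supp S\subset[0,1]\times\Int K$, we may always shrink $K$ to such a set.
\end{enumerate}

\subsection{Jumps and Changes of Time}
For a trajectory $S$ and an interval $I$, let $\Pi^S(I):=\pb_*(S\res I\times\R^d)$. Then $\M(\Pi^S(I))\le\nu_0^S(I)$ and $\M_\phi(\Pi^S(I))\le\nu_\phi^S(I)$. Put
\[
 S(t-):=\partial^-S+\partial\Pi^S([0,t)),\qquad S(t+):=\partial^-S+\partial\Pi^S([0,t]).
\]
These cycles are weak* left- and right-continuous respectively, and equal $S(t)$ for almost every $t$. Taking one-sided limits in the slicing formula gives
\[
 \partial(S\res[a,b]\times\R^d)=\delta_b\times S(b+)-\delta_a\times S(a-),
\]
and similarly for other intervals. Since $\nu_\psi^S$ has no atoms, $S\res\{t\}\times\R^d=\delta_t\times J_t$. If $\|S\|_\psi<\infty$, all these restrictions are normal, and they are integral if $S$ is. If $S$ is Lipschitz, then $S(t):=S(t\pm)$ is defined for every $t\in[0,1]$. An almost everywhere bound $\M_\psi(S(t))\le\ell(t)$ with $\ell$ continuous then holds everywhere, by lower semicontinuity.

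Let $P$ be a polyhedral trajectory, written as a chain on a simplicial complex. Call the time coordinates of the vertices its \textbf{vertex times}. By the coarea formula on each simplex, $\nu_\iota^P$ consists of atoms at vertex times and a bounded density that is continuous at all other times. At those other times $P(t-)=P(t+)=P(t)$, and $\M_\psi(P(t))$ is continuous. In particular, $P$ is Lipschitz if and only if it has no jumps.

We abbreviate $b_*S:=(b\times\mathrm{id})_*S$.

\begin{lemma}\label{lm:Time}
Let $S$ be a Lipschitz trajectory in $[0,\sigma]\times K$, and let $b:[0,\sigma]\to[0,\sigma']$ be an increasing piecewise affine bijection. Then $b_*S$ is a Lipschitz trajectory with the same endpoints, polyhedral or integral if $S$ is. Moreover, $(b_*S)(b(t))=S(t)$, $\nu_\phi^{b_*S}=b_\#\nu_\phi^S$, and
\[
 \|\nu_\iota^{b_*S}-b_\#\nu_\iota^S\|_{\TV}\le c^2\|S\|_\psi\|b'-1\|_{\Lo}.
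\]
If $(S_n,b_n)$ are such pairs with $\M(S_n)+\|S_n\|_\psi$ bounded and $\|b_n'-1\|_{\Lo}\to0$, then $(b_n)_*S_n-S_n\wkto0$. If in addition $\nu_\iota^{S_n}$ converges in total variation to an absolutely continuous measure, then $\nu_\iota^{(b_n)_*S_n}$ converges in total variation to the same measure.
\end{lemma}

\begin{proof}
Write $\vec S=e_0\wedge\zeta+\pb\vec S$, where $e_0$ is the time direction and $\zeta$ is spatial. The current $b_*S$ is the image, under the bijection $b\times\mathrm{id}$, of the vector measure $(\vec S+(b'-1)e_0\wedge\zeta)\|S\|$. Since $\|b-\mathrm{id}\|_\infty\le\|b'-1\|_{\Lo}$, this gives everything except the last assertion.

For that, extend $b_n$ to $\R$ with slope $1$. We must show that $(b_n)_\#(f\Leb^1)\to f\Leb^1$ in total variation for $f\in\Lo(\R)$. By density we may take $f$ continuous with compact support. Then $f\Leb^1=(b_n)_\#((f\circ b_n)b_n'\Leb^1)$ and $(f\circ b_n)b_n'\to f$ in $\Lo$.
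\end{proof}

\subsection{Known Approximation Results}
Given a trajectory $S$, we say that a trajectory $P$ has \textbf{$\eta$-close endpoints} if
\[
 \F_K^\circ(\partial^\pm P-\partial^\pm S)\le\eta,\qquad \M_\psi(\partial^\pm P)\le\M_\psi(\partial^\pm S)+\eta,
\]
and $\partial^\pm P=\partial^\pm S$ whenever the latter is polyhedral. In statements about integral approximants, $\F^\circ_K$ is replaced by its integral version.

\begin{proposition}\label{pp:Known}
Let $\eta>0$.
\begin{enumerate}
\item[(a)] \cite[Proposition 3.15]{BRT2} Let $T$ be a normal current with polyhedral boundary, supported in the interior of a compact set $A$ in a Euclidean space, and let $\chi$ be a flat integrand. Then $T=P+\partial X$ with $P$ polyhedral, $X$ normal, both supported in $A$, $\M_\chi(P)\le\M_\chi(T)+\eta$ and $\M(X)\le\eta$. If $T$ is integral, $P$ and $X$ can be taken integral.
\item[(b)] \cite[Theorem 4.1]{BRT2} For a trajectory $S$ supported in $[0,1]\times\Int K$, there is a polyhedral trajectory $P$ in $[0,1]\times K$ with $\eta$-close endpoints, $\F_{[0,1]\times K}(P-S)\le\eta$, and $\nu_\iota^P(\R)\le\nu_\iota^S(\R)+\eta$ for $\iota\in\{\phi,\psi\}$.
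\item[(c)] \cite[Proposition 6.4]{BRT2} Each polyhedral trajectory in $[0,1]\times K$ is a strict limit of polyhedral Lipschitz trajectories in $[0,1]\times K$ with the same boundary.
\item[(d)] \cite[Proposition 2.1]{BRT2} If simple currents $S_n$ in $[0,1]\times K$ converge strictly to a simple current $S$, then $\nu_\iota^{S_n}(\R)\to\nu_\iota^S(\R)$ for every $\iota$.
\item[(e)] \cite[4.2.20]{F} For an integral current $T$ in $\R^n$, there are an integral polyhedral chain $P$ supported within distance $\eta$ of $\supp T$ and a $\mathrm C^1$-diffeomorphism $f$ of $\R^n$ with $\M(P-f_*T)\le\eta$, $\|f-\mathrm{id}\|_\infty\le\eta$ and $\Lip(f^{\pm1})\le1+\eta$.
\end{enumerate}
\end{proposition}

The next lemma completes a polyhedral chain near $S$ to a trajectory.

\begin{lemma}\label{lm:Close}
Let $A\subset K$ be compact and $\eta>0$. Suppose that a trajectory $S$ is written as $S=D+E+\partial X$, where $D$ is polyhedral, $E$ and $X$ are normal, and all are supported in $[0,1]\times\Int A$. Then there is a polyhedral trajectory $P$ in $[0,1]\times A$ with $\eta$-close endpoints and
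\[
 \M(P-D)\le\M(E)+3\eta,\qquad \F_{[0,1]\times A}(P-S)\le\M(X)+3\eta .
\]
If $D,E,X$ are integral, $P$ can be taken integral.
\end{lemma}

\begin{proof}
By Proposition \ref{pp:Known}(a), $\partial^\pm S=P^\pm+\partial Y^\pm$ with $P^\pm$ polyhedral, supports in $\Int A$, $\M_\psi(P^\pm)\le\M_\psi(\partial^\pm S)+\eta$ and $\M(Y^\pm)\le\eta$. We take $Y^\pm=0$ if $\partial^\pm S$ is polyhedral. The current $E':=E+\delta_0\times Y^--\delta_1\times Y^+$ has the polyhedral boundary $\delta_1\times P^+-\delta_0\times P^--\partial D$. A second application of (a), in $[-1,2]\times A$, gives $E'=E''+\partial X'$ with $E''$ polyhedral, $\M(E'')\le\M(E)+3\eta$ and $\M(X')\le\eta$.

The nearest-point retraction $r$ onto $[0,1]\times\R^d$ is piecewise affine and $1$-Lipschitz, and it fixes $E'$. Set $P:=D+r_*E''$. This is a trajectory from $P^-$ to $P^+$, and $S-P=E-E'+\partial(X+r_*X')$.
\end{proof}

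\section{Interpolation at Linear Cost}\label{s:Int}

The goal of this section is the following result.

\begin{proposition}\label{pp:Int}
Let $A\subset\Int K$ be compact and let $L,\eps>0$. There are $m_*,C_*>0$ with the following property. Let $T,T'$ be integral polyhedral $k$-cycles in $A$ of $\psi$-mass at most $L$. Let $R$ be an integral polyhedral chain in $A$ with $\partial R=T'-T$ and $\M(R)\le m_*$. Then there is an integral polyhedral Lipschitz trajectory $W$ in $[0,1]\times K$ from $T$ to $T'$ with
\[
 \|W\|_\psi\le\max\{\M_\psi(T),\M_\psi(T')\}+\eps,\qquad \Var(W)\le C_*\M(R).
\]
\end{proposition}

\subsection{Choice of a Grid}
For polyhedral cycles $T,T'$ and a polyhedral chain $R$ with $\partial R=T'-T$, put $\mu:=\|T\|+\|T'\|$. For a cube $Q$, put
\[
 H_Q:=\partial(R\res Q)-(\partial R)\res Q,\qquad \beta_Q:=\M(\partial(T\res Q))+\M(\partial(T'\res Q)),
\]
with $\beta_Q:=0$ if $k=0$.

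\begin{lemma}\label{lm:Grid}
Let $M\ge1$ and $0<\delta<1/2$. There is $\Gamma=\Gamma(d,M,\delta)$ such that, if $\mu(\R^d)\le M$ and $R\ne0$, some grid of cubes of side $\rho\le\Gamma\M(R)$ has $(\mu+\|R\|)$-negligible faces and satisfies:
\begin{enumerate}
\item $\sum_Q\M(H_Q)\le\delta$;
\item every cube $Q$ with $\mu(Q)>2\delta$ has $\rho\beta_Q\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $N\ge6dM^2/\delta^2$ and put $\rho_i:=N^i\M(R)$. The sets
\[
 \Omega_i:=\{(x,y):\rho_{i-1}<|x-y|_\infty\le\rho_i\},\qquad1\le i\le N,
\]
are disjoint, so $(\mu\otimes\mu)(\Omega_i)\le M^2/N$ for some $i$. Fix this $i$, and let $\rho:=\rho_i$ and $\Gamma:=N^N$.

Translate the standard grid of side $\rho$ by a uniformly distributed vector in $[0,\rho)^d$. Almost surely its faces are negligible. Slicing by the coordinate functions gives, for every polyhedral chain $Z$ of positive dimension and every Borel $f\ge0$,
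\begin{equation}\label{slice}
 \E\sum_Q\int f\dd\|\partial(Z\res Q)-(\partial Z)\res Q\|\le\frac{2d}{\rho}\int f\dd\|Z\| .
\end{equation}
In particular, $\E\sum_Q\M(H_Q)\le2d/N$.

Let $Q^\circ$ consist of the points of $Q$ at distance more than $\rho/N$ from $\partial Q$. Then $\E\sum_Q\mu(Q\setminus Q^\circ)\le2dM/N$. The function $f(y):=\mu(\{x:(x,y)\in\Omega_i\})$ is at least $\mu(Q^\circ)$ on $\partial Q$. Applying \eqref{slice} with this $f$ to $T$ and $T'$ yields
\[
 \E\sum_Q\rho\beta_Q\,\mu(Q^\circ)\le2d\,(\mu\otimes\mu)(\Omega_i)\le\frac{2dM^2}{N}.
\]
Hence some translate has negligible faces and satisfies
\[
 \sum_Q\bigl(\M(H_Q)+\mu(Q\setminus Q^\circ)+\rho\beta_Q\,\mu(Q^\circ)\bigr)\le\delta^2 .
\]
This gives (1). If $\mu(Q)>2\delta$, then $\mu(Q^\circ)>\delta$, and (2) follows.
\end{proof}

\subsection{Proof of Proposition \ref{pp:Int}}
If $R=0$, let $W$ rest at $T$. Otherwise fix $\delta\in(0,1/2)$, to be chosen at the end, and apply Lemma \ref{lm:Grid} with $M:=1+2cL$. Below, $C$ depends only on $d,c,L$. We take $m_*$ so small that each cube $Q$ of side at most $\Gamma m_*$ that meets $A$ lies in $K$ and satisfies
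\begin{equation}\label{osc}
 |\psi(x,\xi)-\psi(y,\xi)|\le\delta\|\xi\|\qquad\text{for }x,y\in Q.
\end{equation}

\emph{Step 1: Ordering the cubes.} List the cubes that meet $\supp R$ as $Q_1,\dots,Q_n$, beginning with those for which $\M_\psi(T'\res Q)\le\M_\psi(T\res Q)$. Let $U_j:=Q_1\cup\dots\cup Q_j$ and
\[
 T_j:=T+\partial(R\res U_j),\qquad F_j:=T'\res U_j+T\res(\R^d\setminus U_j).
\]
Then $T_0=F_0=T$ and $T_n=F_n=T'$. The sequence $\M_\psi(F_j)$ is first non-increasing and then non-decreasing, and $T_j-F_j=\sum_{i\le j}H_{Q_i}$. Therefore
\begin{equation}\label{order}
 \M_\psi(F_j)\le\max\{\M_\psi(T),\M_\psi(T')\},\qquad\M(T_j-F_j)\le\delta .
\end{equation}

\emph{Step 2: Cones.} Let $q$ be the centre of $Q=Q_j$ and let $h_s(x):=q+s(x-q)$. For an integral polyhedral $k$-cycle $Z$ in $Q$, the cone over $\delta_1\times Z$ with vertex $(0,q)$ is an integral polyhedral Lipschitz trajectory. Its slices are $(h_s)_*Z$, and its variation is at most $\sqrt d\,\rho\M(Z)$. By \eqref{osc},
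\begin{equation}\label{cone}
 \M_\psi((h_s)_*Z)\le\M_\psi(Z)+\delta\M(Z)\qquad\text{for }s\in[0,1].
\end{equation}

\emph{Step 3: Passing from $T_{j-1}$ to $T_j$.} Suppose first that $k\ge1$. If $\mu(Q)\le2\delta$, put $Z:=Z':=0$. Otherwise, let $Z$ be $T\res Q$ minus the cone over $\partial(T\res Q)$ with vertex $q$, and define $Z'$ from $T'$ in the same way. In both cases $Z,Z'$ are cycles in $Q$, and Lemma \ref{lm:Grid}(2) gives
\begin{equation}\label{ZZ}
 \M(T\res Q-Z)+\M(T'\res Q-Z')\le C\min\{\delta,\mu(Q)\}.
\end{equation}
The cycle $Y:=\partial(R\res Q)-Z'+Z$ thus satisfies
\begin{equation}\label{YY}
 \M(Y)\le C\min\{\delta,\mu(Q)\}+\M(H_Q)\le C\delta .
\end{equation}
Join $T_{j-1}$ to $T_j$ by the three consecutive moves
\[
 T_{j-1}-Z+(h_{1-s})_*Z,\qquad T_{j-1}-Z+(h_s)_*Y,\qquad T_j-Z'+(h_s)_*Z',
\]
where $s$ runs from $0$ to $1$. Each move is the sum of a resting trajectory and a cone, possibly run backwards.

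Let $F:=F_{j-1}\res(\R^d\setminus Q)=F_j\res(\R^d\setminus Q)$. By \eqref{order} and \eqref{ZZ}, both $T_{j-1}-Z$ and $T_j-Z'$ are within $C\delta$ of $F$ in mass. By \eqref{cone}--\eqref{YY}, the $\psi$-masses during the three moves are at most
\[
 \M_\psi(F)+\M_\psi(T\res Q)+C\delta,\qquad\M_\psi(F)+C\delta,\qquad\M_\psi(F)+\M_\psi(T'\res Q)+C\delta .
\]
Each of these is at most $\max\{\M_\psi(F_{j-1}),\M_\psi(F_j)\}+C\delta$. The three moves have total variation at most $C\rho(\mu(Q)+\M(H_Q))$.

If $k=0$, the integral $0$-current $H_Q$ has mass less than $1$ and so vanishes. Take $Z:=T\res Q$ and $Z':=T'\res Q$. Then $Z'-Z=\partial(R\res Q)$, so $(h_0)_*Z=(h_0)_*Z'$. The first and third moves therefore join $T_{j-1}$ to $T_j$, with the same estimates.

\emph{Step 4: Conclusion.} Concatenate all the moves and rescale time to $[0,1]$. The resulting trajectory satisfies
\[
 \|W\|_\psi\le\max\{\M_\psi(T),\M_\psi(T')\}+C\delta,\qquad\Var(W)\le C\rho(M+1)\le C\Gamma\M(R).
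\]
It remains to choose $\delta$ with $C\delta\le\eps$. \qed

\section{Polyhedral Approximation of Lipschitz Trajectories}\label{s:Lip}

Theorem \ref{tm:A} is the case of the following result in which $\psi,\phi$ are the mass norms and $\ell,\lambda$ are constant.

\begin{theorem}\label{tm:Lip}
Let $S$ be a Lipschitz trajectory supported in $[0,1]\times\Int K$. Let $\ell,\lambda:[0,1]\to[0,\infty)$ be continuous, with $\nu_\psi^S\le\ell\Leb^1$ and $\nu_\phi^S\le\lambda\Leb^1$. For every $\eps>0$ there is a polyhedral Lipschitz trajectory $P$ in $[0,1]\times K$ with $\eps$-close endpoints such that:
\begin{enumerate}
\item $\F_{[0,1]\times K}(P-S)\le\eps$, and $\|\nu_\iota^P-\nu_\iota^S\|_{\TV}\le\eps$ for $\iota\in\{\phi,\psi\}$;
\item $\nu_\psi^P\le(\ell+\eps)\Leb^1$ and $\nu_\phi^P\le(\lambda+\eps)\Leb^1$;
\item if $S$ is simple, then $\|\nu_0^P-\nu_0^S\|_{\TV}\le\eps$;
\item if $S$ is integral, then $P$ is integral and the flat norm estimates hold for the integral flat norms.
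\end{enumerate}
\end{theorem}

\subsection{Distributing the Variation in Time}
We first approximate the marginals of an integral trajectory in total variation, ignoring the uniform bounds.

\begin{proposition}\label{pp:Equi}
Let $A\subset K$ be compact, and let $S$ be an integral Lipschitz trajectory supported in $[0,1]\times\Int A$. There are integral polyhedral trajectories $P_n\wkto S$ in $[0,1]\times A$ with $1/n$-close endpoints such that $\|\nu_\iota^{P_n}-\nu_\iota^S\|_{\TV}\to0$ for all $\iota\in\{0,\phi,\psi\}$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$, and let $C$ denote constants depending only on $d$, $c$ and $\M(S)$. We shall write $S=D+E+\partial X$ with integral currents supported in $[0,1]\times\Int A$, where $D$ is polyhedral and
\begin{equation}\label{goal}
 \M(E)+\M(X)\le C\eta,\qquad(\nu_\iota^D-\nu_\iota^S)^+(\R)\le C\eta\quad\text{for all }\iota.
\end{equation}
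The proposition then follows from Lemma \ref{lm:Close}, (N1) and (N2) on letting $\eta\to0$.

\emph{Step 1: Reduction to cubes.} Apply Proposition \ref{pp:Known}(e), with a sufficiently small error, to $S\res[\alpha,1-\alpha]\times\R^d$ for a small $\alpha>0$. We obtain an integral polyhedral chain $P_0$ and a $\mathrm C^1$-diffeomorphism $g$ with $\Lip(g^{\pm1})\le2$ such that $S_0:=g_*P_0$ is supported in $(0,1)\times\Int A$ and $\M(S-S_0)<\eta$. After discarding a part of small mass, we may assume that $P_0$ consists of non-overlapping oriented $(1+k)$-cubes of a common side $h_0\le1$, with positive integer multiplicities.

Subdivide these into cubes $Q_1,\dots,Q_N$ of side $h$, where $h_0/h$ is a large integer and each cube is repeated according to its multiplicity. Since $g$ is injective, there is no cancellation:
\begin{equation}\label{cubes}
 S_0=\sum_{i=1}^Ng_*\cur{Q_i},\qquad\nu_\iota^{S_0}=\sum_{i=1}^N\nu_\iota^{g_*\cur{Q_i}},\qquad Nh^{1+k}=\M(P_0)\le C.
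\end{equation}
In Steps 2 and 3 we assume $k\ge1$.

\emph{Step 2: Tilting.} Fix a small $\delta\in(0,\eta)$. For all small $h$ there are affine maps $g_i:Q_i\to\R^{1+d}$ such that, with derivatives taken along $Q_i$,
\begin{equation}\label{affine}
 \|Dg_i-Dg\|\le2\delta^2,\qquad|g_i-g|\le r:=\sqrt{1+d}\,\delta^2h\qquad\text{on }Q_i,
\end{equation}
and such that the derivative of $\tb\circ g_i$ along one edge direction has modulus at least $\delta^2$. Indeed, take the first-order Taylor polynomial of $g$ at the centre of $Q_i$ and change that one partial derivative by at most $\delta^2$. For small $\delta$ the maps $g_i$ are injective.

Let $\Delta_i:=(g_i)_*\cur{Q_i}$ and fix $\iota$. By the area formula and Fubini's theorem along the chosen edge direction, $\nu_\iota^{\Delta_i}=f_i\Leb^1$ with
\begin{equation}\label{fi}
 \|f_i\|_{\Lo}\le Ch^{1+k},\qquad\|f_i\|_{\Li}\le C\delta^{-2}h^k .
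\end{equation}
Let $\xi_i$ be the unit multivector orienting $Q_i$. We have $\|Dg\,\xi_i\|\ge2^{-1-k}$. By \eqref{affine} and uniform continuity, we can therefore choose $\delta$, independently of $h$, so that on each $Q_i$
\[
 G_\iota(\pb g_i,Dg_i\,\xi_i)\le G_\iota(\pb g,Dg\,\xi_i)+\eta\|Dg\,\xi_i\| .
\]
With $\tilde\nu:=\nu_\iota^{S_0}+\eta\nu_0^{S_0}$, it follows from \eqref{cubes} and \eqref{affine} that, for every interval $I$,
\begin{equation}\label{compare}
 \sum_i\nu_\iota^{\Delta_i}(I)\le\tilde\nu(I+[-r,r]).
\end{equation}
Note also that $\|\tilde\nu-\nu_\iota^S\|_{\TV}\le C\eta$, by (N1).

\emph{Step 3: Random delays.} Let $u_1,\dots,u_N$ be independent and uniformly distributed in $[0,\delta h]$. Put
\[
 D:=\sum_i(g_i+u_ie_0)_*\cur{Q_i},\qquad f(t):=\sum_if_i(t-u_i).
\]
Then $\nu_\iota^D\le f\Leb^1$, and $f$ vanishes outside $[0,1]$ when $h$ is small. With $I_h:=[-\delta h-r,r]$, inequality \eqref{compare} gives
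\[
 \E f(t)=\frac1{\delta h}\sum_i\nu_\iota^{\Delta_i}([t-\delta h,t])\le(1+C\delta)\frac{\tilde\nu(t+I_h)}{|I_h|}.
\]
The operator $\nu\mapsto\nu(\cdot+I_h)/|I_h|$ has norm $1$ from finite measures to $\Lo(\R)$. Applied to $\nu_\iota^S$, it converges in $\Lo$ to the density $f^S$ of $\nu_\iota^S$ as $h\to0$. Hence $\int(\E f-f^S)^+\dd t\le C\eta$ for small $h$.

On the other hand, independence, \eqref{cubes} and \eqref{fi} give
\[
 \E\int|f-\E f|^2\dd t\le\sum_i\int f_i^2\dd t\le C\delta^{-2}h^k .
\]
This tends to zero with $h$, because $k\ge1$. For small $h$ we can thus fix the $u_i$ so that $\|f-\E f\|_{\Lo}\le\eta$ for all three values of $\iota$. This proves the second estimate in \eqref{goal}.

The maps $g$ and $g_i+u_ie_0$ are $4$-Lipschitz and differ by at most $C\delta h$ on $Q_i$. The affine homotopy formula \cite[4.1.9]{F}, applied to each cube, gives $S_0-D=E_0+\partial X$ with
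\[
 \M(E_0)\le CN\delta h\cdot h^k\le C\eta,\qquad\M(X)\le CN\delta h\cdot h^{1+k}\le C\eta .
\]
All these currents are integral and supported within $C\delta h$ of $\supp S_0$. So \eqref{goal} holds with $E:=S-S_0+E_0$.

\emph{Step 4: The case $k=0$.} On each segment of $P_0$, the critical points of the $\mathrm C^1$-function $\tb\circ g$ form a compact set. By Sard's theorem in one variable, the critical values are $\Leb^1$-negligible. They therefore have $\nu_0^S$-measure zero and $\nu_0^{S_0}$-measure at most $\eta$. For small $h$, discarding the $Q_i$ that contain a critical point changes $S_0$ by at most $2\eta$ in mass.

What remains is a finite sum, without cancellation, of oriented graphs of $\mathrm C^1$-curves $\gamma_i$ over compact time intervals. The marginal of such a graph has density $G_\iota(\gamma_i,e_0+\gamma_i')$. Replace each $\gamma_i$ by a fine piecewise affine interpolant, and let $D$ be the sum of the resulting oriented graphs. The interpolants and their derivatives converge uniformly, so \eqref{goal} again follows from (N1) and the homotopy formula.
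\end{proof}

\subsection{Proof of Theorem \ref{tm:Lip} for Integral Trajectories}
Assume that $K$ is as in (N3). Choose a compact $A\subset\Int K$ with $\supp S\subset[0,1]\times\Int A$, and take $P_n$ from Proposition \ref{pp:Equi}. Put $\eps':=\eps/4$ and $L:=\max\ell+\eps'$. Let $m_*,C_*$ be given by Proposition \ref{pp:Int} for $A,L,\eps'$.

\emph{Step 1: Removing jumps and large slices.} Let $U_n$ be the set of $t\in(0,1)$ that are not vertex times of $P_n$ and satisfy $\M_\psi(P_n(t))<\ell(t)+\eps'$. This set is open, and $|U_n|\to1$ because $\nu_\psi^{P_n}\to\nu_\psi^S$ in total variation. Choose finitely many open intervals, with disjoint closures contained in $U_n$, of total length at least $|U_n|-1/n$. Their complement $B_n$ in $[0,1]$ is a finite disjoint union of non-degenerate closed intervals and contains all jump times. We have $|B_n|\to0$, and hence
\begin{equation}\label{bad}
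 \nu_0^{P_n}(B_n)\le\nu_0^S(B_n)+\|\nu_0^{P_n}-\nu_0^S\|_{\TV}\to0 .
\end{equation}

Let $n$ be large and let $I=[a,b]$ be a component of $B_n$. The cycles $T:=P_n(a-)$ and $T':=P_n(b+)$ satisfy
\[
 \M_\psi(T)\le\ell(a)+\eps',\qquad\M_\psi(T')\le\ell(b)+\eps'.
\]
Indeed, an endpoint of $I$ either lies in $U_n$ or equals $0$ or $1$. In the latter case we use the closeness of the endpoints, together with $\M_\psi(\partial^-S)\le\ell(0)$ and $\M_\psi(\partial^+S)\le\ell(1)$. The chain $R:=\Pi^{P_n}(I)$ has boundary $T'-T$ and mass at most $\nu_0^{P_n}(I)\le m_*$.

For every component $I$, replace $P_n\res I\times\R^d$ by the trajectory from Proposition \ref{pp:Int}, rescaled affinely to $I$. The result $P_n'$ is an integral polyhedral Lipschitz trajectory with the same endpoints as $P_n$. Since $\ell$ is uniformly continuous, $\nu_\psi^{P_n'}\le(\ell+3\eps')\Leb^1$ for large $n$. Because the cost in Proposition \ref{pp:Int} is linear, we may sum over the components, however many there are:
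\[
 \M(P_n'-P_n)\le(1+C_*)\,\nu_0^{P_n}(B_n)+c(L+\eps')|B_n|.
\]
This tends to zero by \eqref{bad}. By (N1), $P_n'$ has all the convergence properties of $P_n$.

\emph{Step 2: Slowing down.} The density $v_n$ of $\nu_\phi^{P_n'}$ is Riemann integrable, and $\int(v_n-\lambda)^+\dd t\to0$. Hence there are step functions
\[
 \beta_n\ge\max\Bigl\{1,\frac{v_n}{\lambda+\eps'}\Bigr\}\qquad\text{with}\qquad\kappa_n:=\int_0^1\beta_n\dd t\to1 .
\]
Let $b_n(t):=\kappa_n^{-1}\int_0^t\beta_n$ and $P_n'':=(b_n)_*P_n'$. Then $\|b_n'-1\|_{\Lo}\to0$. By Lemma \ref{lm:Time}, $P_n''\wkto S$ and all three marginals converge in total variation.

At time $b_n(t)$, the densities of $\nu_\psi^{P_n''}$ and $\nu_\phi^{P_n''}$ are at most $\ell(t)+3\eps'$ and $\kappa_n(\lambda(t)+\eps')$ respectively. Since $b_n\to\mathrm{id}$ uniformly, conclusion (2) holds for large $n$. By (N3), $P:=P_n''$ has all the required properties when $n$ is large. \qed

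\subsection{Proof of Theorem \ref{tm:Lip} for Normal Trajectories}
With real coefficients, the random delays can be replaced by an average of delays. Assume again that $K$ is as in (N3). Let $\iota$ range over $\{\phi,\psi\}$, or over $\{0,\phi,\psi\}$ if $S$ is simple.

There are polyhedral trajectories $P_n\wkto S$ in $[0,1]\times K$ with $1/n$-close endpoints and $\limsup_n\nu_\iota^{P_n}(\R)\le\nu_\iota^S(\R)$. In general this is Proposition \ref{pp:Known}(b). For simple $S$ it follows from Lemma \ref{lm:Close} with $D=0$ and $X=0$, together with Proposition \ref{pp:Known}(d). By Proposition \ref{pp:Known}(c) and (d), we may assume that each $P_n$ is Lipschitz. By (N1) and (N2), the masses are bounded and $\nu_\iota^{P_n}\wkto\nu_\iota^S$.

Extend $P_n$ to all times by letting it rest at its endpoints, and let $f_{n,\iota}$ be the density of the extended marginal. Let $f_\iota$ be the density of $\nu_\iota^S$ on $[0,1]$. For $t<0$ set
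\[
 f_\phi:=0,\qquad f_\psi:=\M_\psi(\partial^-S),\qquad f_0:=c\M_\psi(\partial^-S),
\]
and do the same with $\partial^+S$ for $t>1$. Fix $\tau\in(0,1)$. Weak* convergence of positive measures on $[0,1]$ to an atomless measure is uniform on intervals, so
\begin{equation}\label{avg}
 \limsup_{n\to\infty}\ \sup_{t}\int_{t-\tau}^t(f_{n,\iota}-f_\iota)\dd s\le0 .
\end{equation}

For $u\in[0,\tau]$, let $P_n^u$ be the trajectory on $[0,1+\tau]$ that rests until time $u$, then follows $P_n$, and then rests again. The average
\[
 \bar P_\tau:=\frac1N\sum_{i=1}^NP_n^{i\tau/N}
\]
is a polyhedral Lipschitz trajectory with the same endpoints as $P_n$. By (N1), the density of $\nu_\iota^{\bar P_\tau}$ is at most $N^{-1}\sum_if_{n,\iota}(t-i\tau/N)$. The function $f_{n,\iota}$ is bounded and has finitely many discontinuities. These Riemann sums therefore converge to $\tau^{-1}\int_{t-\tau}^tf_{n,\iota}$ as $N\to\infty$, uniformly in $t$. By \eqref{avg}, we can choose first $n\ge1/\tau$ and then $N$ so that
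\begin{equation}\label{avg2}
 \frac{\mathrm d\nu_\iota^{\bar P_\tau}}{\mathrm d\Leb^1}(t)\le\tau+\frac1\tau\int_{t-\tau}^tf_\iota\dd s\qquad\text{for a.e. }t\in[0,1+\tau].
\end{equation}

Let $\tau\to0$. The delays and the masses of the resting parts tend to zero, so $\bar P_\tau\wkto S$. By \eqref{avg2} and (N2), $\nu_\iota^{\bar P_\tau}\to\nu_\iota^S$ in total variation. Recall that $\M_\psi(\partial^-S)\le\ell(0)$ and $\M_\psi(\partial^+S)\le\ell(1)$. Uniformly in $t$, the right side of \eqref{avg2} is therefore at most $\ell(t/(1+\tau))+o(1)$ for $\iota=\psi$, and at most $\lambda(t/(1+\tau))+o(1)$ for $\iota=\phi$. Rescale time affinely to $[0,1]$. For small $\tau$, Lemma \ref{lm:Time} and (N3) give the result. \qed

\section{Trajectories with Jumps}\label{s:Jump}

Define $\Hb_\psi^{\R}$, $\mathbf w_\psi$ and $\Hb_\psi^{\Z}$ as in the introduction, now measuring the $k$-cycles with $\M_\psi$. Together with (N3), the following result contains Theorem \ref{tm:B}.

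\begin{theorem}\label{tm:Jump}
Let $S$ be a trajectory in $[0,1]\times K$ with $\|S\|_\psi<\infty$, and let $H:=\Hb_\psi^{\R}(S)$.
\begin{enumerate}
\item If $V_n\wkto S$ are Lipschitz trajectories in $[0,1]\times K$ with $\limsup_n\nu_\phi^{V_n}(\R)\le\nu_\phi^S(\R)$, then $\liminf_n\|V_n\|_\psi\ge H$.
\item There are Lipschitz trajectories $V_n\wkto S$ in $[0,1]\times\pb(\supp S)$ with $\partial V_n=\partial S$, $\|V_n\|_\psi\to H$, and $\nu_\iota^{V_n}(\R)\to\nu_\iota^S(\R)$ for all $\iota\in\{0,\phi,\psi\}$.
\item If $\supp S\subset[0,1]\times\Int K$ and $\eps>0$, there is a polyhedral Lipschitz trajectory $P$ in $[0,1]\times K$ with $\eps$-close endpoints such that, for $\iota\in\{\phi,\psi\}$,
\[
 \F_{[0,1]\times K}(P-S)\le\eps,\qquad\|P\|_\psi\le H+\eps,\qquad\nu_\iota^P(\R)\le\nu_\iota^S(\R)+\eps .
\]
\end{enumerate}
If $S$ is integral, the same statements hold with $H:=\Hb_\psi^{\Z}(S)$, integral trajectories and integral flat norms, provided that $H<\infty$ in (2) and (3). In that case (3) also holds for $\iota=0$.
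\end{theorem}

Part (2) does not enlarge the spatial support and needs no regularity of $K$.

We use the following observation. Two integer-rectifiable currents $R,R'$ can be written on a common oriented rectifiable set, with signed multiplicities $\theta,\theta'$. Then $\M_\phi(R+R')=\M_\phi(R)+\M_\phi(R')$ if and only if $\theta\theta'\ge0$ almost everywhere. Consequently, condition \eqref{sweep} is unchanged if $\M$ is replaced by $\M_\phi$. It says that $R_s=\theta_sR$ with $0\le\theta_s\le\theta_{s'}\le1$ almost everywhere for $s\le s'$.

\subsection{The Lower Bound}
\begin{proof}[Proof of Theorem \ref{tm:Jump}(1)]
After passing to a subsequence, it suffices to assume $\|V_n\|_\psi\le L<\infty$ and to show $H\le L$. By (N1) and (N2), the masses are bounded and $\nu_\phi^{V_n}\wkto\nu_\phi^S$. For $t\in\R$ put
\[
 X_n(t):=\Pi^{V_n}((-\infty,t)),\qquad X(t):=\Pi^S((-\infty,t)).
\]
If $t$ is not an atom of $\nu_\phi^S$, then $X_n(t)\wkto X(t)$. To see this, replace the indicator of $(-\infty,t)$ by a smooth cut-off; the errors are controlled by the $\phi$-variations of a small interval around $t$. We also have $\partial^-V_n\wkto\partial^-S$. Since $V_n$ is Lipschitz,
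\begin{equation}\label{every}
 \M_\psi(\partial^-V_n+\partial X_n(t))\le L\qquad\text{for every }t\in\R.
\end{equation}
Passing to the limit at all non-atoms, including $t<0$ and $t>1$, gives $\Hb_\psi^{\R}(S)\le L$.

In the integral case, fix $t\in[0,1]$. By a diagonal argument, there are $a_n<t<b_n$ tending to $t$ so slowly that
\[
 X_n(a_n)\wkto X(t),\qquad X_n(b_n)\wkto X(t)+J_t,\qquad m_n:=\nu_\phi^{V_n}([a_n,b_n])\to\M_\phi(J_t).
\]
The measure $\nu_\phi^{V_n}$ has no atoms. We can thus choose non-decreasing maps $t_n:[0,1]\to[a_n,b_n]$ with $t_n(0)=a_n$, $t_n(1)=b_n$ and $\nu_\phi^{V_n}([a_n,t_n(s)])=sm_n$. The integral currents $R_s^n:=X_n(t_n(s))-X_n(a_n)$ satisfy
\[
 \M_\phi(R_{s'}^n-R_s^n)\le(s'-s)m_n\qquad\text{for }s\le s',
\]
and their boundary masses are bounded by \eqref{every}. Apply the compactness theorem \cite[4.2.17]{F} at rational $s$ and use this estimate for the remaining $s$. Along a subsequence, $R_s^n\wkto R_s$ for every $s$, with $R_s$ integral. We have $R_0=0$, $R_1=J_t$ and
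\[
 \M_\phi(R_{s'}-R_s)\le(s'-s)\M_\phi(J_t).
\]
The triangle inequality forces equality here, so $(R_s)$ is a sweep-out of $J_t$. Finally, \eqref{every} at the times $t_n(s)$ gives $\M_\psi(S(t-)+\partial R_s)\le L$ for all $s$. Thus $\mathbf w_\psi(S(t-),J_t)\le L$.
\end{proof}

\subsection{The Upper Bound}
We cut $S$ into small pieces, insert pauses, and take a weak* limit. A related passage to the limit from piecewise constant trajectories is used in the rectifiability theorem of \cite{BDR}.

\begin{proof}[Proof of Theorem \ref{tm:Jump}(2) and (3)]
Fix $L>H$ and $\alpha,\tau>0$. For each $t$ there is a mass-continuous family $R_s=\theta_sJ_t$, with $\theta_s$ increasing from $0$ to $1$, such that $\M_\psi(S(t-)+\partial R_s)\le L$. In the integral case we take a suitable sweep-out. In the normal case we take $R_s:=sJ_t$ and use convexity together with $\M_\psi(S(t\pm))\le\Hb_\psi^{\R}(S)$.

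Partition $[0,1]$ into finitely many points and open intervals, each interval having $\nu_0^S$-measure at most $\alpha$. At each of the points, split the jump along the above family into pieces of mass at most $\alpha$. Listing all pieces in chronological order, we obtain $S=\sum_{i=1}^NS_i$, times $0=t_0\le\dots\le t_N=1$, and cycles $T_i$ with $T_0=\partial^-S$, $T_N=\partial^+S$ and
\[
 \partial S_i=\delta_{t_i}\times T_i-\delta_{t_{i-1}}\times T_{i-1},\qquad\M(S_i)\le\alpha,\qquad\M_\psi(T_i)\le L.
\]
Each $S_i$ is supported in $[t_{i-1},t_i]\times\R^d$ and equals $S$ times a non-negative function. Hence $\sum_i\nu_\iota^{S_i}=\nu_\iota^S$.

Put $s_i:=\tau\sum_{j\le i}\M(S_j)$. Let $\tilde S_i$ be $S_i$ translated in time by $s_{i-1}$, and set
\[
 W_{\alpha,\tau}:=\sum_{i=1}^N\bigl(\tilde S_i+\cur{t_i+s_{i-1},t_i+s_i}\times T_i\bigr).
\]
This is a trajectory in $[0,1+\tau\M(S)]\times\pb(\supp S)$ from $\partial^-S$ to $\partial^+S$. Every delay, and the total length of the pauses, is at most $\tau\M(S)$. Thus $W=W_{\alpha,\tau}$ satisfies
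\begin{equation}\label{pause}
 \nu_\psi^W\le L\Leb^1,\qquad\nu_\iota^W(\R)\le\nu_\iota^S(\R)+cL\tau\M(S),\qquad|(W-S)(\omega)|\le C_\omega\tau
\end{equation}
for every test form $\omega$, with $C_\omega$ independent of $\alpha$ and $\tau$.

Let $I$ be an interval. Among the pieces $\tilde S_i$ whose time intervals meet $I$, each except the last is followed by a pause of length $\tau\M(S_i)$ that lies in $I$. Pauses carry no variation, so
\[
 \nu_\phi^{W_{\alpha,\tau}}(I)\le c\bigl(|I|/\tau+\alpha\bigr).
\]

Let $\alpha\to0$. By compactness, a subsequence converges weakly* to a trajectory $W_\tau$ with the same boundary, which is integral in the integral case. By (N2), $W_\tau$ satisfies \eqref{pause} and $\nu_\phi^{W_\tau}\le(c/\tau)\Leb^1$. It is therefore Lipschitz. Rescale its time interval affinely to $[0,1]$, and let $\tau\to0$ and $L\downarrow H$. Lemma \ref{lm:Time}, (N2) and part (1) give (2).

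For (3), take $K$ as in (N3), so that the trajectories $V_n$ from (2) converge to $S$ in the flat norm. For large $n$, apply Theorem \ref{tm:Lip} to $V_n$ with error $\eps/2$, with $\ell:=\|V_n\|_\psi$, and with a sufficiently large constant $\lambda$.
\end{proof}

\section{Examples}\label{s:Ex}

In this section $\psi$ and $\phi$ are the mass norms. We first determine the dimensions in which bounded slices guarantee a finite bound in Theorem \ref{tm:B}(2). The construction uses the familiar device of modelling a manifold on a graph that is hard to bisect; compare \cite{PS}.

\begin{proposition}\label{pp:Ex}
If $k\in\{0,d-1\}$, then every integral trajectory with $\|S\|_{\Li}<\infty$ satisfies $\Hb^{\Z}(S)\le3\Hb^{\R}(S)+2$. If $1\le k\le d-2$, there is an integral trajectory with $\Hb^{\R}(S)=0$ and $\Hb^{\Z}(S)=\infty$.
\end{proposition}

\begin{proof}
For the first assertion it suffices to sweep out any integral $(1+k)$-current $R$ with $\M(\partial R_s)\le\M(\partial R)+2$. If $k=d-1$, then $R$ is given by a compactly supported function of bounded variation. Multiplying it by the indicator of a half-space does not increase its total variation, so a moving half-space gives the sweep-out. If $k=0$, decompose $R$ into simple arcs and loops, with additive masses and boundary masses \cite[4.2.25]{F}, and traverse them one at a time.

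Now let $1\le k\le d-2$ and $m:=k+2$. Constants below depend only on $m$. Consider the union of the cubes $z+[0,1]^m$, where $z\in\{0,\dots,2n\}^m$ has at most one odd coordinate. This is a thickened grid. Its boundary $\Sigma_n$ is a closed polyhedral Lipschitz hypersurface of $\R^m\subset\R^d$, with area comparable to $n^m$. It is covered, with bounded overlap, by the patches
\[
 \Gamma_z:=\Sigma_n\cap\bigl(2z+(-1,2)^m\bigr),\qquad z\in\{0,\dots,n\}^m .
\]
Each patch is the surface of a cube with its adjacent arms, without the end caps, and is connected since $m\ge3$. There are finitely many shapes of patches, and neighbouring patches share the lateral surface of an arm.

Let $f\in\mathrm{BV}(\Sigma_n)$ have mean $f_z$ on $\Gamma_z$. The Poincar\'e inequality on each patch gives
\[
 \int_{\Gamma_z}|f-f_z|\le C|Df|(\Gamma_z),\qquad|f_z-f_{z'}|\le C|Df|(\Gamma_z\cup\Gamma_{z'})\quad\text{if }|z-z'|=1 .
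\]
Let $\bar f$ be the average of the $f_z$. The discrete Poincar\'e inequality on $\{0,\dots,n\}^m$ reads $\sum_z|f_z-\bar f|\le Cn\sum_{|z-z'|=1}|f_z-f_{z'}|$. Combining these estimates yields
\[
 \int_{\Sigma_n}|f-\bar f|\le Cn|Df|(\Sigma_n).
\]
Hence any subset of $\Sigma_n$ with half its area has boundary mass at least $n^{k+1}/C$.

Rescale $\Sigma_n$ to have area $2^{-j}$. For fixed $j$, its diameter is then of order $n^{-1/(k+1)}$, and the lower bound above is of order $n^{1/(k+1)}$. Taking $n=n_j$ large, we obtain surfaces $\Sigma^{(j)}$ in disjoint open subballs of the unit ball, with area $2^{-j}$, whose bisections all have boundary mass at least $j$. Then $R:=\sum_j\cur{\Sigma^{(j)}}$ is an integral cycle of multiplicity one. By continuity, any sweep-out of $R$ bisects each $\Sigma^{(j)}$ at some time. So $\mathbf w(0,R)=\infty$, and $S:=\delta_{1/2}\times R$ is the required trajectory.
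\end{proof}

For this trajectory all slices vanish. Nevertheless, by Theorem \ref{tm:B}(4), every sequence of integral Lipschitz approximants as in \cite[Theorem 6.1]{BRT2} has $\|V_n\|_{\Li}\to\infty$.

Finally, the convergence of the space-time mass in Theorem \ref{tm:Lip}(3) does not extend to all normal trajectories.

\begin{example}
Let $k=1$, $d=3$, $a:=e_1$ and $b:=e_2\wedge(e_1+e_3)$. Choose cycles $T$ and $R$ with smooth compactly supported densities, equal to $a$ and $b$ respectively on a ball $B$. Then
\[
 S:=\cur{0,1}\times T+(\Leb^1\res[0,1])\times R
\]
is a Lipschitz trajectory. On $U:=(0,1)\times B$ it has the density
\[
 e_0\wedge a+b=(e_0+\tfrac12e_2)\wedge e_1+e_2\wedge(\tfrac12e_1+e_3),
\]
so $\|S\|(U)\le\sqrt5\,\Leb^4(U)$.

Let $P_n$ be polyhedral trajectories satisfying \eqref{basic} with $\eps=1/n$. Along a subsequence, the images of $\|P_n\|$ under $z\mapsto(z,\vec P_n(z))$ converge to a measure $\mu\otimes\alpha_z$. Here the $\alpha_z$ are probability measures on simple unit $2$-vectors, and $S=(\int\xi\dd\alpha_z)\mu$. In particular $\mu\ge\|S\|$.

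By \eqref{basic}, Jensen's inequality for $G_\phi$ and $G_\psi$ with respect to $\alpha_z$ is an equality for $\mu$-almost every $z$. The mass norms on $\R^3$ and $\ext_2\R^3$ are Euclidean. For $\mu$-almost every $z\in U$, the measure $\alpha_z$ is therefore concentrated on vectors $\xi=s\,e_0\wedge a+s'b$ with $s,s'\ge0$. Since $a\wedge b\ne0$, such a vector is simple only if $ss'=0$, and then $G_0=G_\phi+G_\psi$ at $\xi$. Thus
\[
 \mu(U)=(|a|+|b|)\Leb^4(U)=(1+\sqrt2)\Leb^4(U)>\|S\|(U),
\]
and $\M(P_n)$ does not converge to $\M(S)$.
\end{example}

\end{document}
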